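# Testing Every Symmetric Class of Halfspaces with Polylogarithmically Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every class of halfspaces over $\{-1,1\}^n$ that is closed under permuting the variables can be tested with $\mathrm{poly}(\log n,1/\varepsilon)$ adaptive queries. The polylogarithmic bound extends to functions of any constant number of halfspaces. It is optimal up to the exponent of $\log n$, and it fails for quadratic threshold functions. The algorithm carries the preprocessing idea of Chen and Waingarten [CW19] from sets of variables over to collections of subcubes.

## 1 Introduction

A function $f\colon\{-1,1\}^n\to\{-1,1\}$ is a *halfspace* if $f(x)=\mathrm{sgn}(w\cdot x-\theta)$ for some $w\in\mathbb R^n$ and $\theta\in\mathbb R$, where $\mathrm{sgn}(0)=1$. Let $\mathrm{dist}(f,g)$ be the fraction of points on which $f$ and $g$ differ. A *tester* for a class $\mathcal C$ is a randomized algorithm with query access to an arbitrary Boolean function $f$. With probability at least $2/3$, it must accept if $f\in\mathcal C$ and reject if $f$ is at distance at least $\varepsilon$ from every member of $\mathcal C$. We call $\mathcal C$ *symmetric* if it is closed under permuting the variables. Its members need not be symmetric functions.

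Matulef, O'Donnell, Rubinfeld and Servedio [MORS10] showed that the class of all halfspaces is testable with $\mathrm{poly}(1/\varepsilon)$ queries. This bound is not inherited by subclasses. The same authors [MORS09] proved that the complexity of testing *signed majorities* (weights $\pm1$, threshold $0$) grows with $n$, and gave a tester with $\sqrt n\cdot\mathrm{poly}(1/\varepsilon)$ queries. Ron and Servedio [RS15] reduced this to $\mathrm{poly}(\log n,1/\varepsilon)$ with an adaptive algorithm that relies on all weights having the same magnitude. Monotonicity can also be tested with $\mathrm{poly}(\log n,1/\varepsilon)$ queries when the input is promised to be a halfspace [CSTW17], which extends a result of [BB16] on regular halfspaces.

The smallest symmetric classes consist of all relabelings of one function, and testing them is the *function isomorphism* problem. Its complexity is $\tilde\Theta(n)$ in the worst case [ABCGM13] and constant for partially symmetric functions [BWY15, CFGM12]. These results give no sublinear tester for isomorphism to a halfspace such as $\mathrm{sgn}(x_1+2x_2+\dots+nx_n)$.

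This line of work leaves open which subclasses of halfspaces can be tested efficiently. To our knowledge, the best bound for a general symmetric subclass was $O(n/\varepsilon)$, obtained by learning [GGR98]. We show that polylogarithmically many queries always suffice. Let $\mathcal H_k$ be the set of functions $F(h_1,\dots,h_k)$, where the $h_l$ are halfspaces and $F$ is any Boolean function. Throughout, $n\ge2$ and $\varepsilon\le1/2$.

**Theorem 1 (Main).** *Every symmetric class $\mathcal C\subseteq\mathcal H_k$ has an adaptive tester that makes*

1. *$\mathrm{poly}(\log n,1/\varepsilon)$ queries when $k=1$, and*
2. *$2^{(k/\varepsilon)^{O(k)}}\cdot\mathrm{polylog}(n)$ queries in general, where the exponent of $\log n$ is an absolute constant.*

For example, Theorem 1 covers halfspaces with at most $s$ relevant variables, halfspaces with weights from any prescribed set, and isomorphism to any given intersection of $k$ halfspaces. One algorithm serves all these classes, because it learns its input up to relabeling. For a permutation $\pi$ of $[n]$, write $g^\pi(x)=g(x_{\pi(1)},\dots,x_{\pi(n)})$.

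**Theorem 2.** *There is an algorithm with the query complexity of Theorem 1 that, given $k$, $\varepsilon$ and query access to any Boolean function $f$, outputs "fail" or a function $g\in\mathcal H_k$. With probability at least $9/10$ both of the following hold:*

1. *if it outputs $g$, then $\mathrm{dist}(f,g^\pi)\le\varepsilon$ for some $\pi$;*
2. *if $f\in\mathcal H_k$, then it does not fail.*

To obtain Theorem 1, run this algorithm with $\varepsilon/3$ and accept if it outputs a function within $\varepsilon/3$ of $\mathcal C$. This is correct because $g$ and $g^\pi$ are equally far from a symmetric class. For the same reason, under the promise $f\in\mathcal H_k$ one can estimate the distance from $f$ to *any* symmetric class to within $\pm\varepsilon$.

Theorem 1 is tight in several respects. For each $c>0$ and a suitable constant $\varepsilon$, non-adaptive algorithms need $\Omega(n^{1/2-c})$ queries to distinguish monotone halfspaces from halfspaces that are $\varepsilon$-far from monotone [CDST15]. So adaptivity is necessary. Since $q$ adaptive queries can be simulated by $2^q$ non-adaptive ones, $\Omega(\log n)$ queries are necessary as well. The two hypotheses on $\mathcal C$ are also needed.

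**Proposition 3.** *For some constant $\varepsilon>0$, there is a class of halfspaces that requires $\Omega(n)$ queries to test, and a symmetric class of quadratic threshold functions that requires $\Omega(n^2)$.*

We bound queries only, not running time. Our polynomials have large degree, and we do not determine the best exponent of $\log n$.

Two results in other models are similar in spirit. Distributions can be learned up to relabeling with polylogarithmically many conditional samples [CFGM16]. In Gaussian space, low-dimensional functions of bounded surface area can be learned up to *rotation* with a number of queries independent of $n$ [DMN19]. A rotation erases all information about individual weights, whereas we must recover their multiset.

### 1.1 Technical overview

Suppose that $f$ is a single halfspace. Such a function is determined by its mean and its degree-one Fourier coefficients $v=(\hat f(1),\dots,\hat f(n))$ [Cho61], so we aim to learn $v$ up to a permutation. The entries of $v$ may all have size about $1/\sqrt n$, and estimating even one of them by direct sampling then takes polynomially many queries.

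Fix each variable with probability $p$ to a random sign, and record the result as $u\in\{-1,0,1\}^n$. This changes the mean of $f$ by approximately $\langle u,v\rangle$, a quantity of size $O(\sqrt p)$. Our main subroutine measures the change to within a small fraction of $\sqrt p$ using only $\mathrm{polylog}(1/p)$ queries. Given such measurements, we count the entries of $v$ at each scale by subsampling, as in the streaming algorithm of Indyk and Woodruff [IW05].

To make a measurement, we first *preprocess* the cube. We fix the other variables in rounds. In each round we discard the subcubes on which $f$ appears constant, and split the rest into random smaller subcubes. Successive restrictions were used for halfspaces in [RS15, CSTW17], and discarding and replicating is the splitting method of rare-event simulation [KH51].

The difficulty is that the discarded subcubes cover almost the whole cube, and $f$ is only known to be $1/\mathrm{polylog}(1/p)$-close to constant on them. They could in principle carry the entire signal.

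Chen and Waingarten [CW19] met a difficulty of the same kind in testing unateness. They prune a set of variables with persistence checks, and must rule out that the pruning is biased against the rare edges along one particular variable. Their key idea is that a variable of low influence has little impact on the pruning, so the analysis may treat it as if it had been chosen at random afterwards.

We apply this idea with the support of $u$ in place of that variable. The support is a small fraction of the free variables, so its influence on a typical subcube is low. We show that, up to a second-order error, the bias of one round of pruning equals the effect of $u$ on an auxiliary function. This function is defined without knowing which of its variables form the support of $u$. Relative to it, $u$ is still random, and its effect is small. The argument works for every $f$, provided that few subcubes survive, and the algorithm can check this condition itself. This is why Theorem 1 needs no promise on the input.

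### 1.2 Organization

Section 2 contains preliminaries. Section 3 presents the preprocessing procedure and bounds its bias. Section 4 uses it to prove the Profile Lemma, which recovers degree-one coefficients up to a permutation. Sections 5 and 6 prove Theorem 2 for $k=1$ and for general $k$. Proposition 3 is proved in Appendix A.

## 2 Preliminaries

Norms of functions and expectations over the cube refer to the uniform distribution. We write $h=\sum_A\hat h(A)x^A$ for the Fourier expansion, and $\hat h_V=(\hat h(i))_{i\in V}$. Besides Parseval's identity and the Poincaré inequality, we use the following standard facts [O'D14].

- A polynomial $q$ of degree $d$ has $\mathbf E|q|\ge3^{-d}\|q\|_2$.
- If $\|w\|_2=1$, then $w\cdot x$ lies in a given interval of length $s$ with probability $O(s+\|w\|_\infty)$ (Berry–Esseen).
- There are $2^{O(h^2)}$ halfspaces on $h\ge1$ variables.
- For a halfspace $g$, flipping variable $i$ changes $g$ with probability exactly $|\hat g(i)|$.

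### 2.1 Restrictions

A *restriction* is a vector $\rho\in\{-1,0,1\}^n$. Its zero coordinates form its *free set*, and a *completion* of $\rho$ replaces them by signs. For a real function $h$ on the cube, $h(\rho)$ denotes the average of $h$ over the completions of $\rho$. This is the value of the Fourier expansion at $\rho$, and $h(0)=\mathbf E h$. We write $h_\rho$ for the restricted function of the free variables. If $f$ is Boolean, then $\mathrm{Var}(f_\rho)=1-f(\rho)^2$.

A *rate-$p$ subset* of $V$ contains each element independently with probability $p$. We draw $u\sim\mathcal U_p(V)$ by placing uniform signs on a rate-$p$ subset of $V$ and zeros elsewhere. We abbreviate $\mathcal U_p([n])$ to $\mathcal U_p$.

**Fact 2.1.** *For $h\colon\{-1,1\}^V\to\mathbb R$ and $u\sim\mathcal U_p(V)$,*
$$\mathbf E\big(h(u)-h(0)\big)^2\le p\,\mathrm{Var}(h)\qquad\text{and}\qquad \mathbf E\big(h(u)-h(0)-\langle u,\hat h_V\rangle\big)^2\le p^2\,\mathrm{Var}(h).$$

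*Proof.* The monomials $u^A$ are orthogonal and have second moment $p^{|A|}$. ∎

### 2.2 Stable functions

The *influence* of a set $V$ on a Boolean function $f$ is
$$\mathrm{Inf}_f[V]=\mathbf E_\rho\big[1-f(\rho)^2\big]=\sum_{A\cap V\ne\emptyset}\hat f(A)^2=2\Pr[f(x)\ne f(x')],$$
where $\rho$ is a uniform restriction with free set $V$, and $x,x'$ are independent completions of it. It is non-decreasing in $V$. It also equals the minimum of $\|f-h\|_2^2$ over real functions $h$ that do not depend on $V$.

**Definition 2.2.** A Boolean function $f$ is *$\Gamma$-stable* if, for every $p$, a rate-$p$ subset $V$ of its variables satisfies $\mathbf E\,\mathrm{Inf}_f[V]\le\Gamma\sqrt p$.

The next lemma is a form of Peres's noise sensitivity theorem [Per04]. We include a proof.

**Lemma 2.3.** *Every $f\in\mathcal H_k$ is $6k$-stable.*

*Proof.* Let $g$ be a halfspace. We claim that $\mathrm{Inf}_g[V]\le6\|\hat g_V\|_2$. This is trivial if all weights in $V$ vanish. Otherwise write $g=\mathrm{sgn}(a+Y)$, where $a$ does not depend on $V$, and $Y=\sum_{i\in V}w_ix_i$ with $\|w_V\|_2=1$.

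Let $g'=\mathrm{sgn}(a)$, so that $(g-g')Y=2|Y|\cdot\mathbf 1[g\ne g']$. Given $a$, the event $g\ne g'$ is $\{Y<-a\}$ if $a\ge0$ and $\{Y\ge-a\}$ if $a<0$. Since $Y$ is symmetric, the mean of $|Y|$ on either event is at least $\mathbf E|Y|\ge1/3$. As $\mathbf E[g'Y]=0$,
$$\|\hat g_V\|_2\ge\mathbf E[gY]\ge\tfrac23\,\mathrm{dist}(g,g')=\tfrac16\|g-g'\|_2^2\ge\tfrac16\,\mathrm{Inf}_g[V].$$
A rate-$p$ subset has $\mathbf E\|\hat g_V\|_2^2\le p$, so $g$ is $6$-stable. The lemma follows from a union bound in the last expression for influence. ∎

## 3 Preprocessing Subcubes

The goal of this section is to prove the following lemma.

**Lemma 3.1.** *Let $p,\eta\in(0,1)$ and $\Gamma\ge1$. There is a procedure $\mathtt{Probe}(f,u)$ that makes $\mathrm{poly}(\Gamma,\log(2/p),1/\eta)$ queries and returns "fail" or a number $Y$. Over $u\sim\mathcal U_p$ and the randomness of the procedure:*

1. *for every Boolean $f$, it returns a number with $|Y-(f(u)-f(0))|>\eta\sqrt p$ with probability at most $\eta$;*
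2. *if $f$ is $\Gamma$-stable, it fails with probability at most $\eta$.*

### 3.1 The preprocessing procedure

We use the parameters
$$\Lambda=\lceil\log_2(2/p)\rceil,\quad r=3\Lambda+1,\quad L=\lceil\Lambda r\Gamma/\eta\rceil,\quad b=\lceil(40\Lambda rL/\eta^2)^2\rceil,\quad M=b^5.$$
Let $p_j=b^{-2j}$, and let $K\ge0$ be the least integer with $p_K\le b^4p$. Then $K\le\Lambda$, and $p_j>b^2p$ for $1\le j\le K$. Let $c=(r+1)/(r-1)$. Since $c^\Lambda\le e^{2/3}<2$, we have
$$\lambda_j:=\frac{(c/b)^j}{M}\le\frac{2\sqrt{p_j}}{M}\qquad\text{for }0\le j\le K.\tag{1}$$

> **Procedure $\mathtt{Preprocess}(f,V_1,\dots,V_K)$**
>
> **Input:** Query access to $f$, and sets $[n]=V_0\supseteq V_1\supseteq\dots\supseteq V_K$.
>
> **Output:** A multiset of restrictions with free set $V_K$, or "fail."
>
> 1. Let $P_0$ consist of $M$ copies of the restriction $0$.
> 2. For $j=1,\dots,K$:
>    - (a) Give each $\rho\in P_{j-1}$ exactly $b$ independent *children*. A child fixes the variables in $V_{j-1}\setminus V_j$ to uniform signs.
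>    - (b) Query $r$ independent uniform completions of each child. Discard the child if all $r$ values agree. Let $P_j$ be the multiset of remaining children.
>    - (c) If $|P_j|>LM$, return "fail."
> 3. Return $P_K$.

> **Procedure $\mathtt{Probe}(f,u)$**
>
> 1. For each $i$, draw $t_i$ uniformly from $[0,p]$ if $u_i\ne0$, and from $(p,1]$ otherwise. Let $V_j=\{i:t_i\le p_j\}$.
> 2. Run $\mathtt{Preprocess}(f,V_1,\dots,V_K)$, and fail if it fails.
> 3. For each $\rho\in P_K$, draw a uniform completion $x_\rho$ of $\rho$ and a uniform completion $y_\rho$ of $\rho+u$.
> 4. Return $Y=\lambda_K\sum_{\rho\in P_K}\big(f(y_\rho)-f(x_\rho)\big)$.

A child $\rho'$ survives with probability $\chi(f(\rho'))$, where
$$\chi(\mu)=1-\Big(\frac{1+\mu}2\Big)^r-\Big(\frac{1-\mu}2\Big)^r.$$
Two completions disagree with probability $(1-\mu)^2/2+\mu(1-\mu)=(1-\mu^2)/2$, so
$$(1-\mu^2)/2\le\chi(\mu)\le r(1-\mu^2).\tag{2}$$
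The factor $c$ was chosen so that $\int_{-1}^1c\chi=2$. Hence $\psi(\mu)=\int_{-1}^\mu(c\chi-1)$ vanishes at both $-1$ and $1$. On $[-1,1]$ we have $|\psi'|\le1$ and $|\chi'|\le r/2$, and therefore
$$\psi(\mu)^2\le(1-|\mu|)^2\le1-\mu^2\qquad\text{and}\qquad|\psi''(\mu)|\le r.\tag{3}$$

### 3.2 Pruning is nearly unbiased for a sparse restriction

Write $\Delta_u(\rho)=f(\rho+u)-f(\rho)$. Without pruning, a random child $\rho'$ of $\rho$ has $\mathbf E\,\Delta_u(\rho')=\Delta_u(\rho)$. Pruning and then reweighting by $c$ changes this expectation by $\mathbf E[\psi'(f(\rho'))\Delta_u(\rho')]$. The next lemma bounds the total change in one round.

**Lemma 3.2.** *Let $P$ be a multiset of at most $N$ restrictions with free set $V$. For $A\subseteq V$, let $\sigma(A)=\sum_{\rho\in P}\mathrm{Inf}_{f_\rho}[A]$. Let $0<\alpha\le\beta\le1/2$. Draw a rate-$\beta$ subset $V'$ of $V$, and then $u\sim\mathcal U_{\alpha/\beta}(V')$. Let*
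$$D=\sum_{\rho\in P}\mathbf E_{\rho'}\big[\psi'(f(\rho'))\,\Delta_u(\rho')\big],$$
*where $\rho'$ extends $\rho$ by uniform signs on $V\setminus V'$. Then for every $s>0$,*
$$\mathbf E\big[\,|D|\cdot\mathbf 1[\sigma(V')\le s]\,\big]\le rs\alpha/\beta+\sqrt{2\alpha Ns}.$$

*Proof.* Let $S$ be the support of $u$, and let $W=V'\setminus S$. For $y\in\{-1,1\}^{V\setminus W}$, define
$$G_W(y)=\sum_{\rho\in P}\psi\big(f(\rho+y)\big).$$
As usual, the value of $G_W$ at a restriction is its average over completions. The set $V\setminus W$ is the disjoint union of $V\setminus V'$ and $S$. So, with $u'$ denoting fresh uniform signs on $S$,
$$G_W(u)-G_W(0)=\sum_{\rho\in P}\mathbf E_{\rho',u'}\big[\psi(f(\rho'+u))-\psi(f(\rho'+u'))\big].$$

First we compare this with $D$, using that $u$ has low influence. Expand both terms to first order around $f(\rho')$. The constant terms cancel, and $\mathbf E_{u'}\Delta_{u'}(\rho')=0$. By (3),
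$$\big|D-(G_W(u)-G_W(0))\big|\le\frac r2\sum_{\rho\in P}\mathbf E_{\rho',u'}\big[\Delta_u(\rho')^2+\Delta_{u'}(\rho')^2\big].$$
Given $V'$, both $u$ and $u'$ have law $\mathcal U_{\alpha/\beta}(V')$. By Fact 2.1 applied to $f_{\rho'}$, the right side has conditional expectation at most $r(\alpha/\beta)\sigma(V')$. This accounts for the first term of the bound.

Next we condition on $W$ instead of $V'$. This fixes the function $G_W$. Each variable of $V\setminus W$ now lies in $S$ independently with probability $\alpha'=\alpha/(1-\beta+\alpha)\le2\alpha$, so $u\sim\mathcal U_{\alpha'}(V\setminus W)$. By Cauchy–Schwarz and (3), $\|G_W\|_2^2\le N\sigma(W)$. Fact 2.1 gives
$$\mathbf E\big[\,|G_W(u)-G_W(0)|\ \big|\ W\big]\le\sqrt{2\alpha N\sigma(W)}.$$
The event $\sigma(V')\le s$ implies $\sigma(W)\le s$, which depends only on $W$. This accounts for the second term. ∎

### 3.3 Proof of Lemma 3.1

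The procedure makes $O(\Lambda rbLM)$ queries. In the analysis we let it continue past step 2(c), so that every $P_j$ is defined. Let $\mathcal A_j$ be the event that $|P_0|,\dots,|P_j|\le LM$. The procedure returns a number exactly on $\mathcal A_K$.

When $u\sim\mathcal U_p$, the $t_i$ are independent and uniform on $[0,1]$, and the signs of $u$ are independent of them. The first $j-1$ rounds depend on $(t,u)$ only through $V_1,\dots,V_{j-1}$. Conditioned on these rounds, therefore,
$$V_j\text{ is a rate-}b^{-2}\text{ subset of }V_{j-1},\quad\text{and given }V_j\text{ we have }u\sim\mathcal U_{p/p_j}(V_j).\tag{4}$$

For part 2, note that without pruning round $j$ would contain $Mb^j$ restrictions, each uniform with free set $V_j$. By (2) and stability, $\mathbf E|P_j|\le Mb^j\cdot r\Gamma\sqrt{p_j}=Mr\Gamma$. By Markov's inequality the procedure fails with probability at most $Kr\Gamma/L\le\eta$.

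For part 1, let
$$X_j=\lambda_j\sum_{\rho\in P_j}\Delta_u(\rho),$$
so that $X_0=f(u)-f(0)$. Let $\bar X_j$ be the expectation of $X_j$ given $t$, $u$ and the first $j-1$ rounds. Let $\mathcal G_j$ be the event that
$$\sum_{\rho\in P_{j-1}}\mathrm{Inf}_{f_\rho}[V_j]\le s:=4LM/b.$$

If $\mathcal G_j$ does not hold, then by (2), conditioned on $P_{j-1}$ and $V_j$, the size $|P_j|$ is a sum of independent indicators with mean greater than $2LM$. Chebyshev's inequality gives
$$\Pr[\mathcal A_j\setminus\mathcal G_j]\le2/(LM).\tag{5}$$
We now bound three sources of error.

*Bias of round $j$.* We have $\bar X_j-X_{j-1}=\lambda_{j-1}D$, where $D$ is the quantity of Lemma 3.2 for $P=P_{j-1}$ and $V'=V_j$. By (4), on $\mathcal A_{j-1}$ the lemma applies with $N=LM$, $\alpha=p/p_{j-1}$ and $\beta=b^{-2}$. Using (1) and $p_j>b^2p$,
$$\mathbf E\big[|\bar X_j-X_{j-1}|\cdot\mathbf 1_{\mathcal A_{j-1}\cap\mathcal G_j}\big]\le\frac{8rLp}{\sqrt{p_j}}+6L\sqrt{p/b}\le(8r+6)L\sqrt{p/b}.$$

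*Sampling error of round $j$.* Given $t$, $u$ and the earlier rounds, $X_j$ is a sum of independent terms, one for each child $\rho'$. Each has magnitude at most $\lambda_j|\Delta_u(\rho')|$. By (4) and Fact 2.1, $\Delta_u(\rho')^2$ has mean at most $p/p_j$. Hence
$$\mathbf E\big[(X_j-\bar X_j)^2\cdot\mathbf 1_{\mathcal A_{j-1}}\big]\le\lambda_j^2\cdot bLM\cdot p/p_j\le4Lp/b.$$

*Sampling error of the last step.* Given $u$ and $P_K$, the output $Y$ has mean $X_K$ and variance at most $4\lambda_K^2|P_K|$. Hence
$$\mathbf E\big[(Y-X_K)^2\cdot\mathbf 1_{\mathcal A_K}\big]\le16Lp_K/M\le16Lp/b.$$

Let $\mathcal E=\mathcal A_K\cap\mathcal G_1\cap\dots\cap\mathcal G_K$. The triangle inequality and Cauchy–Schwarz give
$$\mathbf E\big[|Y-X_0|\cdot\mathbf 1_{\mathcal E}\big]\le\big(K(8r+8)+4\big)L\sqrt{p/b}\le20\Lambda rL\sqrt{p/b}\le\eta^2\sqrt p/2.$$
So $\mathcal E$ and $|Y-X_0|>\eta\sqrt p$ occur together with probability at most $\eta/2$. By (5), $\Pr[\mathcal A_K\setminus\mathcal E]\le2K/(LM)\le\eta/2$. ∎

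## 4 The Profile Lemma

We now recover the degree-one coefficients of several functions up to one common permutation.

**Lemma 4.1 (The Profile Lemma).** *Let $\Gamma\ge1$ and $\delta\in(0,1)$. Given query access to Boolean functions $f_1,\dots,f_d$ on $n$ variables, a procedure $\mathtt{Profile}$ makes $(2d/\delta)^{O(d)}\cdot\mathrm{poly}(\Gamma,\log2n)$ queries. It returns "fail" or an $n\times d$ matrix $z$ whose columns have Euclidean norm at most $1$. With probability at least $1-\delta$ both of the following hold:*

1. *if it returns $z$, there is a permutation $\pi$ such that $\sum_i(\hat f_l(i)-z_{\pi(i),l})^2\le\delta^2$ for all $l\in[d]$;*
2. *if every $f_l$ is $\Gamma$-stable, it does not fail.*

In this section $\|\cdot\|$ is the $\ell_\infty$ norm on $\mathbb R^d$, and $v_i=(\hat f_1(i),\dots,\hat f_d(i))$. By Parseval, $\sum_i\|v_i\|^2\le d$.

### 4.1 Counting variables at one scale

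**Lemma 4.2.** *Let $t,\zeta\in(0,1]$. Let $\varphi\colon\mathbb R^d\to[0,1]$ be $(1/t)$-Lipschitz and vanish on $\{y:\|y\|\le t\}$. There is a procedure that makes $\mathrm{poly}(d,\Gamma,\log(2/t),1/\zeta)$ queries and returns "fail" or a number. With probability at least $1-\zeta$, any number it returns is within $\zeta/t^2$ of $\sum_i\varphi(v_i)$, and it does not fail if every $f_l$ is $\Gamma$-stable.*

*Proof.* Set $\gamma=\zeta/(15d^2)$, $\kappa=\gamma^{14}$, $q=\kappa t^2$ and $\eta=\kappa\gamma^2$.

A *trial* draws disjoint sets $A,B,B'$ by placing each variable, independently, in each of the three sets with probability $q$. Let
$$u=\mathbf 1_A-\mathbf 1_B\qquad\text{and}\qquad u'=\mathbf 1_A-\mathbf 1_{B'}.$$
Each has law $\mathcal U_{2q}$. For every $l$, run $\mathtt{Probe}(f_l,u)$ and $\mathtt{Probe}(f_l,u')$ with parameters $p=2q$, $\eta$ and $\Gamma$. If some call fails, the trial is *void* and its score is $Q=0$. Otherwise the answers form vectors $Y,Y'\in\mathbb R^d$, and the score is $Q=\min\{\varphi(Y),\varphi(Y')\}$.

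We compare $Q$ with $Z=\sum_{i\in A}\varphi(v_i)$, whose mean is $q\sum_i\varphi(v_i)$. Call $i$ *large* if $\|v_i\|>\gamma^3t$. There are at most $d/(\gamma^6t^2)$ large variables. Let $N$ be the number of them in $A\cup B\cup B'$. When $N\ge2$ we have $|Q-Z|\le N\le N(N-1)$. This case contributes to $\mathbf E|Q-Z|$ at most
$$\big(3qd/(\gamma^6t^2)\big)^2=9d^2\eta.$$

When $N\le1$ we have $|Q-Z|\le1$. For each $l$, consider the following three events, and the same events for $u'$.

- The sum of $u_i\hat f_l(i)$ over variables that are not large exceeds $\gamma t$ in magnitude. The sum has fourth moment at most $2q\gamma^6t^2+12q^2$, so this has probability at most $3\eta$.
- We have $|f_l(u)-f_l(0)-\sum_iu_i\hat f_l(i)|>\gamma t$. By Fact 2.1 this has probability at most $4q^2/(\gamma t)^2\le\eta$.
- $\mathtt{Probe}$ returns a number with error greater than $\gamma t$. Since $\gamma t\ge\eta\sqrt{2q}$, this has probability at most $\eta$.

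Together these events have probability at most $10d\eta$.

Suppose that none of them occurs, that $N\le1$, and that the trial is not void. If $A$ contains no large variable, then one of $u,u'$ vanishes on all large variables. The corresponding answer has norm at most $3\gamma t\le t$, so $Q=Z=0$.

If $A$ contains a large variable $i$, then $Y$ and $Y'$ are both within $3\gamma t$ of $v_i$, so $|Q-Z|\le3\gamma$. Moreover $Q=Z=0$ unless $\|v_i\|>t/2$, and $A$ contains such a variable with probability at most $4d\kappa$. Altogether,
$$\Big|\mathbf E Q-q\sum_i\varphi(v_i)\Big|\le19d^2\eta+12d\gamma\kappa+\Pr[\text{void}]\le14d^2\gamma\kappa+\Pr[\text{void}].$$

The procedure runs $O(\eta^{-2}\log(2/\zeta))$ independent trials. With probability at least $1-\zeta$, they estimate both $\mathbf E Q$ and $\Pr[\text{void}]$ to within $\eta$. The procedure fails if the fraction of void trials exceeds $3d\eta$. Otherwise it returns the average score divided by $q$.

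If every $f_l$ is $\Gamma$-stable, then $\Pr[\text{void}]\le2d\eta$, so it does not fail. If it does not fail, then $\Pr[\text{void}]\le4d\eta$, so its error is at most $(14d^2\gamma\kappa+5d\eta)/q\le\zeta/t^2$. ∎

### 4.2 From counts to a permutation

*Proof of Lemma 4.1.* Let $\theta=\delta/(16\sqrt d)$ and $t_0=\delta/(4\sqrt n)$. Choose points $y_1,\dots,y_J$ in the region $\{y:t_0\le\|y\|\le1\}$ so that the balls of radius $r_j=\theta\|y_j\|$ around them cover the region. Covering each dyadic shell separately gives $J=O(1/\theta)^d\log(2/t_0)$. Order the points by non-increasing norm, and define
$$\beta_j(y)=\min\big\{1,\max\{0,\,2-\|y-y_j\|/r_j\}\big\},\qquad\varphi_j=\max_{l\le j}\beta_l-\max_{l<j}\beta_l,$$
where an empty maximum is $0$. These functions have three properties.

- The sum $\sum_j\varphi_j$ is at most $1$ everywhere, and equals $1$ on the region.
- Since $0\le\varphi_j\le\beta_j$, every $y$ in the support of $\varphi_j$ has $\|y-y_j\|\le2r_j$. In particular, $\frac12\|y_j\|\le\|y\|\le\frac32\|y_j\|$.
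- Since the radii are non-increasing, $\varphi_j$ is $(2/r_j)$-Lipschitz.

For a matrix $z$ with rows $z_i$, let $\Phi_j(z)=\sum_i\varphi_j(z_i)$. The procedure estimates each $\Phi_j(v)$ by Lemma 4.2, with $t=r_j/2$ and $\zeta=\delta^2\theta^2/(144J)$. It returns any $z$ with columns of norm at most $1$ such that each $\Phi_j(z)$ is within $4\zeta/r_j^2$ of the estimate. It fails if some call fails or if no such $z$ exists. The query bound follows.

With probability at least $1-J\zeta\ge1-\delta$, all calls behave as in Lemma 4.2. Then $v$ itself is a valid output whenever no call fails, which proves part 2. Also, every output satisfies $|\Phi_j(v)-\Phi_j(z)|\le8\zeta/r_j^2$.

To prove part 1, define a fractional matching by
$$m_{ii'}=\sum_j\frac{\varphi_j(v_i)\,\varphi_j(z_{i'})}{\max\{\Phi_j(v),\Phi_j(z)\}},$$
omitting terms with denominator zero. Its row and column sums are at most $1$. If $m_{ii'}>0$, then $v_i$ and $z_{i'}$ lie in the support of a common $\varphi_j$, so $\|v_i-z_{i'}\|\le4r_j\le8\theta\|v_i\|$. Thus
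$$\sum_{i,i'}m_{ii'}\|v_i-z_{i'}\|^2\le64\theta^2d=\delta^2/4.$$
The unmatched part of $v$ satisfies
$$\sum_i\Big(1-\sum_{i'}m_{ii'}\Big)\|v_i\|^2\le nt_0^2+\sum_j\tfrac94\|y_j\|^2\,|\Phi_j(v)-\Phi_j(z)|\le\frac{\delta^2}{16}+\frac{18J\zeta}{\theta^2}=\frac{3\delta^2}{16},$$
and the same bound holds for $z$.

Add a non-negative matrix to $m$ to make it doubly stochastic. Since $\|v_i-z_{i'}\|^2\le2\|v_i\|^2+2\|z_{i'}\|^2$, the added part costs at most $3\delta^2/4$. By Birkhoff's theorem, some permutation has $\sum_i\|v_i-z_{\pi(i)}\|^2\le\delta^2$. ∎

## 5 The Algorithm for One Halfspace

To keep the dependence on $\varepsilon$ polynomial, we treat the variables of high influence separately, as in [MORS10].

### 5.1 A robust form of Chow's theorem

The next lemma follows the standard combination of Chow's argument with anti-concentration [Cho61, OS11].

**Lemma 5.1.** *Let $g$ be a halfspace, $f$ any Boolean function, $T\subseteq[n]$ and $\tau\in(0,1)$. Let $\rho$ be a uniform restriction with free set $T$. If*
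$$\|\hat g_T\|_\infty\le\tau,\qquad\|\hat f_T-\hat g_T\|_2\le\tau,\qquad\mathbf E_\rho|f(\rho)-g(\rho)|\le\tau,$$
*then $\mathrm{dist}(f,g)=O(\tau^{1/4})$.*

*Proof.* Comparing both $f_\rho$ and $g_\rho$ with the constant $\mathrm{sgn}(g(\rho))$ gives
$$\mathrm{dist}(f,g)\le\mathbf E_\rho\big[1-|g(\rho)|\big]+\tau\le\mathrm{Inf}_g[T]+\tau.\tag{6}$$
So we may assume that some weight in $T$ is nonzero. Write $g=\mathrm{sgn}(a+Y)$, where $a$ does not depend on $T$, and $Y=\sum_{i\in T}w_ix_i$ with $\|w_T\|_2=1$. Let $\omega=|w_j|$ be the largest magnitude of a weight in $T$.

**Case 1: $\omega\ge\tau^{1/4}$.** Let $\ell=a+Y-w_jx_j$. Flipping $j$ changes $g$ exactly on $Z=\{-\omega\le\ell<\omega\}$, so $\Pr[Z]\le\tau$. Let $F$ be $\ell/\omega$ truncated to $[-1,1]$. Then $F=g$ outside $Z$, so $\|g-F\|_2^2\le4\tau$.

Flipping $i\in T$ moves $\ell$ by at most $2|w_i|\le2\omega$. Hence it changes $F$ only if one of the two points lies in $Z$, and then by at most $2|w_i|/\omega$. Let $\bar F$ be the average of $F$ over the variables in $T$. The Poincaré inequality gives $\|F-\bar F\|_2^2\le2\tau/\omega^2$. Therefore
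$$\mathrm{Inf}_g[T]\le\|g-\bar F\|_2^2\le12\tau/\omega^2\le12\sqrt\tau,$$
and (6) finishes this case.

**Case 2: $\omega<\tau^{1/4}$.** Let $R=\tau^{-1/2}$, let $\tilde a$ be $a$ truncated to $[-R,R]$, and let $\ell=\tilde a+Y$. The hypotheses give $\mathbf E[(g-f)\ell]\le R\tau+\tau\le2\sqrt\tau$.

When $|Y|<R$ we have $g=\mathrm{sgn}(\ell)$, so $(g-f)\ell=2|\ell|\cdot\mathbf 1[f\ne g]$. When $|Y|\ge R$ we have $|(g-f)\ell|\le4|Y|\le4Y^2/R$. It follows that
$$\mathbf E\big[\,|\ell|\cdot\mathbf 1[f\ne g,\ |Y|<R]\,\big]\le3\sqrt\tau.$$
Hence
$$\mathrm{dist}(f,g)\le\Pr[|Y|\ge R]+\Pr[|\ell|\le\tau^{1/4}]+3\tau^{1/4}.$$
The first term is at most $\tau$, and the second is $O(\tau^{1/4})$ by Berry–Esseen. ∎

### 5.2 Proof of Theorem 2 for $k=1$

Choose $\tau=\Theta(\varepsilon^4)$ so that the bound of Lemma 5.1 is at most $\varepsilon$. Let $h=\lceil16/\tau^2\rceil$ and $\delta=\tau/(100h)$. Let $s=\lceil Ch^2/\tau^3\rceil$ for a large constant $C$.

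> **Procedure $\mathtt{LearnOne}(f)$**
>
> 1. From $O(\delta^{-2}\log n)$ uniform points, compute estimates $e_i$ of all $\hat f(i)$ to within $\delta$. Let $H=\{i:|e_i|\ge\tau/2\}$ and $T=[n]\setminus H$. Fail if $|H|>h$.
> 2. Run $\mathtt{Profile}$ on $f$ with $d=1$, $\Gamma=6$ and accuracy $\delta$ to obtain $z\in\mathbb R^n$. Fail if it fails.
> 3. Draw uniform restrictions $\rho_1,\dots,\rho_s$ with free set $T$. By sampling, compute estimates $\mu_j$ of $f(\rho_j)$ to within $\tau/8$.
> 4. Output any halfspace $g$ with the following properties, and fail if there is none:
>    - (a) $\|\hat g_T\|_\infty\le\tau$, and $|\hat g(i)-e_i|\le\delta$ for all $i\in H$;
>    - (b) $\hat g_{[n]}$ is within Euclidean distance $\delta$ of a permutation of $z$;
>    - (c) $\frac1s\sum_j|g(\rho_j)-\mu_j|\le\tau/8$.

With $\mathrm{poly}(\log n,1/\varepsilon)$ queries, each of steps 1–3 meets its guarantee with probability at least $0.99$. We need one more event.

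**Claim 5.2.** *Suppose $|H|\le h$. With probability at least $0.99$, every halfspace $g$ satisfies*
$$\mathbf E_\rho|f(\rho)-g(\rho)|\le\frac1s\sum_j|f(\rho_j)-g(\rho_j)|+\tau/2.$$

*Proof.* The value $g(\rho)$ is a non-decreasing function of a linear form in $\rho_H$. So each of its superlevel sets is a halfspace on $H$. After rounding values down to multiples of $\tau/8$, only $2^{O(h^2/\tau)}$ functions of $\rho$ remain. Apply Hoeffding's inequality with deviation $\tau/4$ to each, and take a union bound. Rounding costs at most $\tau/8$ on each side. ∎

Assume that all four events hold. Each $i\in H$ has $|\hat f(i)|\ge\tau/4$, so $|H|\le h$. If $f$ is a halfspace, then step 2 does not fail, by Lemma 2.3, and $g=f$ satisfies (a)–(c). This proves part 2 of the theorem.

Now let $f$ be arbitrary and suppose the procedure outputs $g$. By (c) and Claim 5.2, $\mathbf E_\rho|f(\rho)-g(\rho)|\le\tau$. By (b), there is a permutation $\sigma$ of $[n]$ such that the numbers $d_i=|\hat f(i)-\hat g(\sigma(i))|$ have Euclidean norm at most $2\delta$.

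We modify $\sigma$ so that it fixes $H$. For $i\in T$, let $\sigma'(i)$ be the first of $\sigma(i),\sigma^2(i),\dots$ that lies in $T$. Let $n_i$ be the number of elements of $H$ skipped on the way. Then $\sigma'$ permutes $T$, and $\sum_in_i\le h$. Each skipped $j$ has $|\hat g(j)-\hat f(j)|+d_j\le4\delta$ by (a), so
$$|\hat f(i)-\hat g(\sigma'(i))|\le d_i+4\delta n_i.$$
These differences have Euclidean norm at most $2\delta+4\delta h\le\tau$.

Relabel the variables of $g$ in $T$ according to $\sigma'$. This changes neither $g(\rho)$ nor $\|\hat g_T\|_\infty$. By Lemma 5.1, the relabeled halfspace is within $\varepsilon$ of $f$. ∎

## 6 The Algorithm for Several Halfspaces

A function of several halfspaces may have no degree-one Fourier weight at all, so we apply the Profile Lemma to random restrictions of it. This parallels the use of sampled gradients to span the relevant subspace in [DMN19]. Set
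$$\tau=\frac\varepsilon4,\qquad m=\Big\lceil\Big(\frac{1200k}{\tau^2}\Big)^4\Big\rceil,\qquad\xi=\frac\tau{3m},\qquad D=\Big\lceil\frac{4k}{\xi^2}\Big\rceil^k,$$
$$d=\Big\lceil\frac{100mD}{\xi^2}\Big\rceil,\qquad R=(1+1/\xi)^{dm},\qquad\delta=\frac\tau{100mR}.$$
Each of $m$, $d$ and $\log(1/\delta)$ is at most $(k/\varepsilon)^{O(k)}$.

### 6.1 Approximation by products of linear forms

Assign each variable independently and uniformly to one of $m$ blocks. For each block $B$, draw $d$ independent uniform restrictions with free set $B$. Let $f_{B,1},\dots,f_{B,d}$ be the restricted functions, and let $\ell_{B,j}$ be the degree-one part of $f_{B,j}$. Put $\ell_{B,0}=1$. For $J=(j_B)_B\in\{0,\dots,d\}^m$, let $\ell_J=\prod_B\ell_{B,j_B}$.

**Lemma 6.1.** *If $f\in\mathcal H_k$, then with probability at least $0.98$ there are coefficients $a_J$ with $\sum_J|a_J|\le R$ and $\|f-\sum_Ja_J\ell_J\|_2\le2\tau$.*

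*Proof.* Let $\Pi_B$ be the orthogonal projection that deletes all monomials with two or more variables in $B$. Let $\Pi=\prod_B\Pi_B$ and $p=m^{-1/2}$. A set $A$ has two elements in a common block with probability at most
$$\min\{1,|A|^2/m\}\le\min\{1,p|A|\}\le2\big(1-(1-p)^{|A|}\big).$$
By Lemma 2.3, $\mathbf E\|f-\Pi f\|_2^2\le12k\sqrt p\le\tau^2/100$. So $\|f-\Pi f\|_2\le\tau$ with probability at least $0.99$.

Fix the blocks and write $f=F(h_1,\dots,h_k)$. Split $[0,1]$ into $\lceil4k/\xi^2\rceil$ equal intervals. The *type* of a restriction $\rho$ with free set $B$ records, for each $l$, the interval that contains $\Pr[(h_l)_\rho=1]$. There are at most $D$ types. As $\rho$ varies, the functions $(h_l)_\rho$ differ only in their thresholds, so their sets of accepted points are nested. Two restrictions of the same type therefore satisfy $\|f_\rho-f_{\rho'}\|_2\le\xi$.

The types missed by the $d$ samples have total probability at most $D/d$ in expectation. So with probability at least $0.99$, they have total probability at most $\xi^2$ in every block. Assume this from now on.

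Go through $\ell_{B,1},\dots,\ell_{B,d}$, keeping a form if its distance from the span of those already kept exceeds $\xi$. Let $E_B$ be the span of the kept forms. If the type of $\rho$ was sampled, then the degree-one part of $f_\rho$ is within $2\xi$ of $E_B$. In any case it has norm at most $1$.

Let $\Pi'_B$ act on the variables of $B$ as the orthogonal projection onto $\mathrm{span}\{1\}\oplus E_B$. Averaging over $\rho$ gives
$$\|(\Pi_B-\Pi'_B)f\|_2^2\le4\xi^2+\xi^2\le9\xi^2.$$
Projections on different blocks commute. With $\Pi'=\prod_B\Pi'_B$, a telescoping sum gives $\|\Pi f-\Pi'f\|_2\le3m\xi=\tau$. Hence $\|f-\Pi'f\|_2\le2\tau$.

It remains to bound the coefficients of $\Pi'f$. Apply Gram–Schmidt to the kept forms of a block. Let $\kappa_i$ be the $\ell_1$ norm of the coefficients that express the $i$th orthonormal vector in terms of those forms. Then $\kappa_i\le(1+\sum_{j<i}\kappa_j)/\xi$, so $1+\sum_i\kappa_i\le(1+1/\xi)^d$. In the orthonormal product basis, every coefficient of $\Pi'f$ has magnitude at most $1$. Expanding this basis in the $\ell_J$ gives $\sum_J|a_J|\le R$. ∎

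We will twice use the following consequence of telescoping and the independence of the blocks. If $g_B$ and $g'_B$ depend only on block $B$ and have norm at most $1$, then
$$\Big\|\prod_Bg_B-\prod_Bg'_B\Big\|_2\le\sum_B\|g_B-g'_B\|_2.\tag{7}$$

The next claim isolates degree-one parts by adding noise, in the manner of [MORS10].

**Claim 6.2.** *For every Boolean $f$, with probability at least $0.99$, one can estimate all the numbers $C_J=\mathbf E[f\ell_J]$ to within $\tau/R$ using $2^{(k/\varepsilon)^{O(k)}}$ queries.*

*Proof.* Draw a uniform $x$. For each block $B$ with $j_B\ne0$, let $h=f_{B,j_B}$. Draw $y\in\{-1,1\}^B$ with independent coordinates of mean $\delta x_i$, and a uniform $y'\in\{-1,1\}^B$. Given $x$, the quotient $(h(y)-h(y'))/\delta$ has mean
$$\sum_{A\ne\emptyset}\delta^{|A|-1}\hat h(A)\,x^A.$$
This function of $x$ has norm at most $1$, and is within $\delta$ of $\ell_{B,j_B}$.

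Multiply $f(x)$ by these quotients, drawn independently for different blocks. The product has magnitude at most $(2/\delta)^m$. By (7), its mean is within $m\delta\le\tau/(2R)$ of $C_J$. Repeat and average, then apply Hoeffding's inequality and a union bound over the $(d+1)^m$ choices of $J$. ∎

### 6.2 Proof of Theorem 2 for general $k$

> **Procedure $\mathtt{LearnSeveral}(f)$**
>
> 1. Draw blocks and restrictions as in Section 6.1.
> 2. For each nonempty block $B$, run $\mathtt{Profile}$ on $f_{B,1},\dots,f_{B,d}$ with $\Gamma=6k$ and accuracy $\delta$. Fail if any call fails.
> 3. Let $\tilde\ell_{B,j}$ be the linear form on $B$ given by column $j$ of the output, or $0$ if $B$ is empty. Put $\tilde\ell_{B,0}=1$ and $\tilde\ell_J=\prod_B\tilde\ell_{B,j_B}$.
> 4. Compute estimates $\tilde C_J$ by Claim 6.2.
> 5. Output any $g\in\mathcal H_k$ for which there are coefficients $a_J$ satisfying the following, and fail if there is none:
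> $$\sum_J|a_J|\le R,\qquad\Big\|g-\sum_Ja_J\tilde\ell_J\Big\|_2\le3\tau,\qquad\sum_Ja_J\tilde C_J\ge1-3\tau.$$

By Lemma 4.1 and Claim 6.2, the procedure makes $2^{(k/\varepsilon)^{O(k)}}\cdot\mathrm{polylog}(n)$ queries. With probability at least $0.96$, the guarantees of Lemma 6.1, Claim 6.2 and all calls to $\mathtt{Profile}$ hold. Assume that they do.

If step 2 does not fail, then the permutations within the blocks combine into one permutation $\pi$ of $[n]$. By (7), it satisfies
$$\|\tilde\ell_J^{\,\pi}-\ell_J\|_2\le m\delta\le\tau/R\qquad\text{for all }J.\tag{8}$$

Suppose $f\in\mathcal H_k$. Its restrictions are also functions of $k$ halfspaces, so step 2 does not fail. Take the coefficients of Lemma 6.1, and take $g$ with $g^\pi=f$. The second condition in step 5 follows from (8). The third follows from $\sum_Ja_JC_J\ge1-2\tau$ and Claim 6.2. So the procedure does not fail.

Finally, let $f$ be arbitrary and suppose the procedure outputs $g$ with coefficients $a_J$. Let $P=\sum_Ja_J\ell_J$. Then $\|g^\pi-P\|_2\le4\tau$ by (8), and $\mathbf E[fP]\ge1-4\tau$ by Claim 6.2. Hence $\mathbf E[fg^\pi]\ge1-8\tau$, which means $\mathrm{dist}(f,g^\pi)\le4\tau=\varepsilon$. ∎

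## Appendix A. Proof of Proposition 3We use a counting argument in the style of [GGR98]. Let $d\in\{1,2\}$, $D=\binom nd$ and $\varepsilon=1/36^2$. For $a\in\{-1,1\}^D$, let
$$q_a=D^{-1/2}\sum_{|A|=d}a_Ax^A\qquad\text{and}\qquad f_a=\mathrm{sgn}(q_a).$$
Then $\mathbf E[f_aq_a]=\mathbf E|q_a|\ge1/9$. If $f_a$ is within $\varepsilon$ of a fixed Boolean function $h$, then
$$D^{-1/2}\sum_{|A|=d}a_A\hat h(A)=\mathbf E[hq_a]\ge\frac19-2\sqrt\varepsilon=\frac1{18}.$$
By Hoeffding's inequality, this holds for at most an $e^{-D/648}$ fraction of the vectors $a$.

Greedy selection now gives a family $\mathcal F$ of $2^{\Omega(D)}$ functions $f_a$ that are pairwise $\varepsilon$-far. When $d=2$ we have $n!=2^{o(D)}$, so we can also require each member to be $\varepsilon$-far from every relabeling of the others.

To each subfamily $\mathcal F'\subseteq\mathcal F$ associate a class: $\mathcal F'$ itself if $d=1$, and its closure under permutations if $d=2$. A $q$-query tester for this class accepts $\mathcal F'$ and rejects $\mathcal F\setminus\mathcal F'$. Since $|\mathcal F|\le2^D$, repeating the tester and fixing its randomness gives $O(D)$ decision trees of depth $q$ whose majority vote is correct on all of $\mathcal F$.

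These trees can be described with $O(Dn2^q)$ bits, and they determine $\mathcal F'$. There are $2^{|\mathcal F|}$ subfamilies, so for one of them $Dn2^q=\Omega(|\mathcal F|)$. Hence $q=\Omega(D)$. ∎
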